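\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\normalfont(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Convex bodies and parallelohedra]{Convex bodies at distance greater than two\\from every parallelohedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C22, 52A21; Secondary 52C17, 46B07, 11H31}
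\keywords{Parallelohedron, lattice tiling, Banach--Mazur distance, simultaneous packing and covering, periodic Gaussian}

\begin{abstract}
We show that there is an absolute constant $\e>0$ such that, in every sufficiently large dimension, some centrally symmetric convex body $C$ is at Banach--Mazur distance at least $2+\e$ from all convex bodies that tile the space by translations. In particular, no parallelohedron $P$ satisfies $P\subseteq C\subseteq 2P$, which disproves a conjecture of C.~Zong. The proof does not rely on Voronoi's conjecture. By Butler's theorem, the obstruction cannot be detected by simultaneous lattice packing and covering; it comes from the convexity of the tile.
\end{abstract}
\maketitle

\section{Introduction}
For an origin-symmetric convex body $C\subseteq\R^n$, let $\gamma^*(C)$ be the least $t$ for which there is a lattice $\Lambda$ such that $\Lambda+t^{-1}C$ is a packing and $\Lambda+C$ is a covering. Rogers \cite{Rogers} discovered that $\gamma^*(C)\leq3$ regardless of the body and of the dimension, and Butler \cite{Butler} lowered the bound to $2+o(1)$ as $n\to\infty$, uniformly in $C$. In the plane the sharp bound is $2(2-\sqrt2)$ (\cite{ZongPlane}). The extreme case $\gamma^*(C)=1$ occurs precisely when $C$ is a \emph{parallelohedron}, that is, a convex body whose translates along some lattice tile the space.\smallskip

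The most direct reason for $\gamma^*(C)$ to be small is that $C$ resembles a parallelohedron: if $P\subseteq C\subseteq tP$, then the lattice of $P$ witnesses $\gamma^*(C)\leq t$. Zong conjectured that for every origin-symmetric convex body $C$ there is a parallelohedron $P$ with
\begin{equation}\label{zong}
P\subseteq C\subseteq 2P;
\end{equation}
we refer to his surveys \cite{ZongHoles,ZongTiling} for this circle of questions.\footnote{The conjecture and its attribution are quoted from memory; we have not re-checked the original wording.} This would give a geometric explanation of Butler's theorem and would remove its error term.\smallskip

The closest negative result known to us is due to Xue and Zong \cite{XueZong}. For every $n\geq3$ they found a lattice covering $\Lambda+C$ such that $C$ contains no parallelohedron tiling with the \emph{same} lattice $\Lambda$. In \eqref{zong}, however, the lattice is free, and little is known about the parallelohedra that must be excluded. Voronoi's conjecture, according to which all of them are affine images of Voronoi cells of lattices, has been confirmed for $n\leq5$ (\cite{GM}) but is open in general. On the positive side, parallelohedra can be remarkably round, at least as far as surface area is concerned (\cite{NR,NS}).\smallskip

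The aim of this paper is to show that \eqref{zong} fails in all large dimensions, by a margin that does not depend on the dimension.

\begin{theorema}
There is $\e>0$ with the following property. For every sufficiently large $n$ there exists an origin-symmetric convex body $C\subseteq\R^n$ such that no origin-symmetric parallelohedron $P$ satisfies $P\subseteq C\subseteq(2+\e)P$.
\end{theorema}

By the theorem of Venkov \cite{Venkov} and McMullen \cite{McMullen}, a convex body that tiles $\R^n$ by arbitrary translations is a centrally symmetric parallelohedron. Moreover, if $P$ and $C$ are origin-symmetric, then $x+P\subseteq C\subseteq x'+tP$ implies $P\subseteq C\subseteq tP$, as one sees by passing to difference bodies. Since linear images of tiles are tiles, Theorem A has the following consequence.

\begin{corollary}
For every sufficiently large $n$ there is an $n$-dimensional normed space whose Banach--Mazur distance from every normed space that can be tiled by translates of its unit ball is at least $2+\e$.
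\end{corollary}

Let us describe the argument. We take $C=K+H$, where $K$ is the convex hull of a Euclidean ball and of a slightly thickened product of many discs, placed in orthogonal subspaces, and $H$ is the convex hull of polynomially many long random vectors. Suppose that $P\subseteq C\subseteq(2+\e)P$ and that $P$ tiles with $\Lambda$. The random vectors force $\Lambda$ to be so sparse that a slightly shrunken copy of $K$ covers almost nothing, so $P$ has no room to waste. On the other hand, a convex tiling of bounded surface area cannot follow a curved wall, so a sizeable part of $P$ keeps away from the boundary circles of the discs (Section~\ref{sec:wall}). In Section~\ref{sec:gauss} we show that this unused room produces points covered exponentially many times, and that a small random displacement brings such points closer to $\Lambda$. This contradicts the sparseness of $\Lambda$.\smallskip

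Several tools are borrowed. Playing random vertices against a net of competitors goes back to Gluskin \cite{Gluskin}. We also use Maurey's empirical method (\cite{Pisier}) and an inequality of Regev and Stephens-Davidowitz \cite{RSD}. The randomised choice in the proof of Proposition~\ref{prop:tile} is the exponential mechanism of \cite{MT}, and the proof of Proposition~\ref{prop:crowd}, which varies one block of coordinates under a Gibbs measure, is in the spirit of the cavity method for spin glasses.

\section{Preliminaries}
We write $|\cdot|$ for the Euclidean norm and $B^k$ for the Euclidean unit ball of $\R^k$. By a \emph{tile with lattice $\Lambda$} we mean an origin-symmetric parallelohedron $P$ such that $\Lambda+P$ is a tiling. Then $\vol P=\det\Lambda$, and the interior of $2P$ contains no non-zero point of $\Lambda$. For $R>0$, let $\gamma_R$ be the centred Gaussian measure on $\R^n$ with covariance $(R^2/n)I$.

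All parameters are fixed before $n$ tends to infinity. The meaning of `$n$ is large' and of $o(1)$ may depend on them, but never on the lattice, the tile, or the number $s$ introduced below. For Sudakov's minoration and for Gaussian concentration and isoperimetry we refer to \cite{LT}.

\subsection{A norm and its windows}\label{sec:norm}
Put $\theta=10^{-3}$, $m=\lfloor\theta n\rfloor$ and $d=n-2m$. We write the points of $\R^n=\R^d\oplus(\R^2)^m$ as $w=(g,a)$, where $a=(a_1,\dots,a_m)$. Given $\sigma\in(0,1)$, let
$$\Pi=\{a\colon |a_j|\leq1/\sqrt m\text{ for all }j\},\qquad D=\Pi+\sigma B^{2m},\qquad \|w\|=|g|+\|a\|_D,$$
where $\|\cdot\|_D$ is the norm with unit ball $D$. Let $K$ be the unit ball of $\|\cdot\|$. As $\sigma B^{2m}\subseteq D\subseteq2B^{2m}$, we have
\begin{equation}\label{compare}
\tfrac{\sigma}{2}B^n\subseteq K\subseteq 2B^n.
\end{equation}
Given also $\e\in(0,10^{-3}]$, we define for $0<s\leq1+3\e$ the \emph{window}
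$$W_s=\rho_sB^d\times sD,\qquad\text{where }\rho_s=1+4\e-s.$$
Thus $W_s\subseteq(1+4\e)K\subseteq3B^n$. Directly from the definition of $D$ we obtain the following property:
\begin{equation}\label{flat}
\text{replacing the block $a_j$ of a point of $W_s$ by any $a_j'$ with $\sqrt m|a'_j|\leq s$ gives a point of $W_s$.}
\end{equation}
For $\tau\in(0,1)$, we call the $j$th block of $w$ \emph{peripheral} if $\sqrt m|a_j|\geq(1-\tau)s$, and we denote the number of peripheral blocks by $b_{s,\tau}(w)$. Finally, when a lattice $\Lambda$ is given, we put
$$N_s(x)=\#\{\lambda\in\Lambda\colon x-\lambda\in W_s\}.$$
We say that $\Lambda$ is \emph{separated} if $\|\lambda\|\geq1-\e$ for all non-zero $\lambda\in\Lambda$.

\subsection{Two lemmata on lattices}
We shall use Blichfeldt's theorem \cite{Blichfeldt}: a packing of $\R^d$ by congruent Euclidean balls has upper density at most $\frac{d+2}{2}2^{-d/2}$.

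\begin{lemma}\label{lem:s}
Let $n$ be large. If $\Lambda$ is separated and $\vol W_s\geq e^{-\sqrt n}\det\Lambda$, then $s\leq0.34$.
\end{lemma}
\begin{proof}
The body $U=0.48B^d\times0.01D$ satisfies $U-U\subseteq0.98K$, so $\Lambda+U$ is a packing. Each of its sections parallel to $\R^d$ is a packing of congruent balls. Hence $\vol U\leq\frac{d+2}{2}2^{-d/2}\det\Lambda$, and
$$\Big(\frac{\rho_s}{0.48}\Big)^d\,200^{2m}\geq\frac{\vol W_s}{\vol U}\geq\frac{2e^{-\sqrt n}}{d+2}\,2^{d/2}.$$
Since $0.48\sqrt2>0.678$ and $200^{2m/d}<1.011$, we get $\rho_s\geq0.67$ for large $n$.
\end{proof}

The second lemma provides a small set of points that tests all relevant lattices at once.

\begin{lemma}\label{lem:test}
Fix $\sigma$, $\e$ and $R\geq4$, and let $n$ be large. Let $\mu$ be a Borel probability measure on $\R^n$ that gives mass at least $0.9$ to $\Sigma=\{x\colon4\leq|x|\leq2R\}$. Then there is a set $X\subseteq\Sigma$ of at most $n^5$ points with the following property. If $\Lambda$ is a separated lattice with $\Lambda+nB^n=\R^n$ and $X$ is disjoint from $\Lambda+(1-\e)K$, then
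$$\mu\big(\Lambda+(1-2\e)K\big)<1/2.$$
\end{lemma}
\begin{proof}
Let $\Lambda$ be separated with $\Lambda+nB^n=\R^n$. Its Euclidean successive minima are at most $2n$, so it has a basis $v_1,\dots,v_n$ with $|v_i|\leq n^2$. By \eqref{compare} its non-zero vectors have length at least $1/n$, whence $\det\Lambda\geq n^{-2n}$. By Cramer's rule, the points of $\Lambda\cap nB^n$ have coefficients at most $n^{4n}$ in absolute value. Round the coordinates of each $v_i$ to multiples of $n^{-5n}$, obtaining $v_i'$, and let
$$Y=\Big\{\sum_i k_iv_i'\colon k_i\in\mathbb Z,\ |k_i|\leq n^{4n}\Big\}.$$
For large $n$ we have $Y\subseteq\Lambda+\frac\e2K$ and $\Lambda\cap nB^n\subseteq Y+\frac\e2K$. At most $(3n^{5n+2})^{n^2}\leq e^{n^4}$ sets $Y$ arise in this way.

Put $\Sigma_Y=\Sigma\cap(Y+(1-\frac32\e)K)$. Since $e^{n^4}0.6^{n^5}<1$, with positive probability $n^5$ independent samples from $\mu$ meet every $\Sigma_Y$ of measure at least $0.4$. Fix such samples and let $X$ consist of those that lie in $\Sigma$. If $\mu(\Lambda+(1-2\e)K)\geq1/2$, then the corresponding $\Sigma_Y$ has measure at least $0.4$, because it contains $\Sigma\cap(\Lambda+(1-2\e)K)$. Thus $X$ meets $\Sigma_Y\subseteq\Lambda+(1-\e)K$.
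\end{proof}

\subsection{Periodic Gaussians}
For a lattice $\Lambda$, define
$$p_R(x)=\det\Lambda\,\Big(\frac{n}{2\pi R^2}\Big)^{n/2}\sum_{\lambda\in\Lambda}e^{-n|x-\lambda|^2/(2R^2)}=\sum_{\xi\in\Lambda^*}e^{-2\pi^2R^2|\xi|^2/n}\cos2\pi\langle\xi,x\rangle,$$
the second equality being Poisson's formula. For every non-negative $\Lambda$-periodic Borel function $f$ and every fundamental domain $P$ we have
\begin{equation}\label{unfold}
\int f\,d\gamma_R=\frac1{\det\Lambda}\int_Pf\,p_R.
\end{equation}
The Fourier expansion shows that $p_R(0)\geq1$ and $p_R\leq p_R(0)$. The theorem of Regev and Stephens-Davidowitz \cite{RSD} states that
\begin{equation}\label{rsd}
p_R(x)^2p_R(y)^2\leq p_R(0)^2\,p_R(x+y)\,p_R(x-y)\qquad(x,y\in\R^n).
\end{equation}
Let $A_R=-(R^2/n)\,\nabla^2p_R(0)/p_R(0)$, where $\nabla^2$ denotes the Hessian matrix.

\begin{lemma}\label{lem:gauss}
For every lattice $\Lambda$ and every $R>0$:
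\begin{enumerate}
\item $0\leq A_R\leq I$ and $\tr A_{2R}\leq3\log p_R(0)$;
\item $p_R(x)\geq p_R(0)\exp\big(-\frac{n}{2R^2}\langle A_Rx,x\rangle\big)$ for all $x$;
\item if $|w|\leq3$ and $v_1,\dots,v_m$ are orthogonal vectors of length at most $1/\sqrt m$, then
$$\sum_{j=1}^m\Big(1-\frac{p_R(w+v_j)}{p_R(w)}\Big)_+\leq\frac{4n}{R^2}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating the two expansions gives
$$A_R=I-\frac n{R^2}\,\E\,\lambda\otimes\lambda=\frac{4\pi^2R^2}{n}\,\E\,\xi\otimes\xi,$$
where $\lambda$ and $\xi$ are distributed proportionally to the terms of the respective series at $x=0$. So $0\leq A_R\leq I$. If $\xi$ has the distribution corresponding to $2R$, Jensen's inequality yields
$$p_R(0)\geq\frac{p_R(0)}{p_{2R}(0)}=\E\,e^{6\pi^2R^2|\xi|^2/n}\geq\exp\big(\tfrac38\tr A_{2R}\big),$$
which completes (i). By \eqref{rsd}, the function $f=p_R/p_R(0)$ satisfies $f(2x)\geq f(x)^4$. Hence $f(x)\geq f(2^{-k}x)^{4^k}$, and (ii) follows on letting $k\to\infty$.

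The function $\log p_R(x)+n|x|^2/(2R^2)$ is convex, being the logarithm of a sum of exponentials of affine functions. Thus, with $u=\nabla\log p_R(w)$,
\begin{equation}\label{tangent}
\log\frac{p_R(w+v)}{p_R(w)}\geq\langle u,v\rangle-\frac{n|v|^2}{2R^2}\qquad(v\in\R^n).
\end{equation}
By (ii), the left-hand side is at most $9n/(2R^2)$. Taking $v=R^2u/n$, we get $|u|\leq3n/R^2$. Now \eqref{tangent} bounds the sum in (iii) by $\sum_j|\langle u,v_j\rangle|+n/(2R^2)\leq|u|+n/(2R^2)$.
\end{proof}

\section{Convex tiles and curved walls}\label{sec:wall}
\subsection{A planar estimate}
A point distributed uniformly in a disc lies within $\tau$ of the boundary with probability of order $\tau$, and it never lies outside. The next lemma says that a random point of a convex tile of bounded surface area cannot behave in this way at all scales. We write $\mathbf n$ for the outer unit normal.

\begin{lemma}\label{lem:wall}
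For every $\Gamma>0$ there is a finite set $T\subseteq(0,10^{-5}]$ with the following property. Let $P\subseteq\R^n$ be a tile, and let $\pi_1,\dots,\pi_m$ be the orthogonal projections onto two-dimensional subspaces $E_1,\dots,E_m$ such that
$$\frac1m\sum_{j=1}^m\int_{\partial P}|\pi_j\mathbf n|\leq\Gamma\vol P.$$
Let $y\in P$ and $J\in\{1,\dots,m\}$ be independent and uniformly distributed. Let $(c,r)\in E_J\times(0,2]$ be a random pair which, conditionally on $(J,y-\pi_Jy)$, is independent of $y$. Then for some $\tau\in T$
$$\PP\big(|\pi_Jy-c|\geq r-2\tau\big)\leq\frac{\tau}{400}+51\,\PP\big(|\pi_Jy-c|\geq r+\tau\big).$$
\end{lemma}
\begin{proof}
Let $\Lambda$ be the lattice of $P$. Choose a unit square grid in $E_J$ with an independent uniform offset, and cut $P$ along the preimage of this grid under $\pi_J$. The translates of the pieces by $\Lambda$ form a periodic convex tiling of $\R^n$. Almost surely it induces a tiling of the plane $y+E_J$ by convex \emph{cells} of diameter at most $\sqrt2$. We identify this plane with $E_J$ by means of $\pi_J$.

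Let $Q$ be the cell containing $y$. Conditionally on $J$, the offset, the plane, $Q$, $c$ and $r$, the point $y$ is uniform in $Q$. Denote by $\psi$ the ratio of the perimeter of $Q$ to its area. By the coarea formula, the perimeters of the sections of $P$ parallel to $E_j$ integrate to $\int_{\partial P}|\pi_j\mathbf n|$. The grid adds, on average, four times the area of a section to the total perimeter of its cells. Therefore
\begin{equation}\label{perimeter}
\E\,\psi\leq\Gamma+4.
\end{equation}

Fix $\tau\leq10^{-5}$. Call a cell \emph{thin} if its ratio of perimeter to area exceeds $\tau^{-1/16}$, and \emph{fat} otherwise. By the isoperimetric inequality, a fat cell has area at least $4\pi\tau^{1/8}$. In our plane, let $\mathcal A$ be the set of points whose distance from $c$ lies in $[r-2\tau,r+\tau)$, and let $\mathcal O$ be the set of points at distance at least $r+\tau$ from $c$. For $y\in\mathcal A$, move $y$ by $4\tau$ radially away from $c$, and let $\Delta$ be the disc of radius $\tau$ about the resulting point. Then $\Delta\subseteq\mathcal O$, and $\Delta$ occupies $1/25$ of the disc of radius $5\tau$ about $y$. Let $u$ be an independent uniform vector in the disc of radius $5\tau$ about the origin of $E_J$. If $y\in\mathcal A$, one of three cases occurs.\smallskip

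\emph{Case 1: at least half of $\Delta$ lies in $Q$.} As $y$ is conditionally uniform in $Q$, this has probability at most
$$50\,\PP(y+u\in Q\cap\mathcal O)\leq50\,\PP(y\in\mathcal O).$$

\emph{Case 2: $Q$ is fat and $\Delta$ meets another fat cell $Q'$.} Given $Q$, all possible cells $Q'$ lie in one disc of radius $4$, so there are at most $4\tau^{-1/8}$ of them. For each of them fix a line separating it from $Q$; the point $y$ lies within $5\tau$ of one of these lines. A strip of width $10\tau$ meets a circle of radius at most $3$ in a set of length $O(\sqrt\tau)$, so it meets $\mathcal A$ in a set of area $O(\tau^{3/2})$. Dividing by the area of $Q$, we see that this case has probability at most $C_1\tau^{5/4}$, where $C_1$ is an absolute constant.\smallskip

\emph{Case 3: at least half of $\Delta$ is covered by cells $Q'\neq Q$ such that $Q$ or $Q'$ is thin.} The probability of this case is at most $50$ times the probability that $y$ and $y+u$ lie in different cells, one of which is thin. The map $(y,u)\mapsto(y+u,-u)$ preserves the distribution when $y$ is regarded as a point of $\R^n/\Lambda$. Also, the area of $Q\setminus(Q-u)$ is at most $|u|$ times the perimeter of $Q$. So this case has probability at most
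$$100\,\tau\,\E f_\tau(\psi),\qquad\text{where } f_\tau(\psi)=\mathbf 1_{\{\psi>\tau^{-1/16}\}}\min\{\tau^{-1},5\psi\}.$$

Choose $\tau_1\leq10^{-5}$ with $C_1\tau_1^{1/4}\leq1/800$ and put $\tau_{k+1}=\tau_k^{16}$. We claim that $\sum_kf_{\tau_k}(\psi)\leq7\psi$. Indeed, let $k$ be the last index with a non-zero term. That term is at most $5\psi$. If $k\geq2$, then $\psi>\tau_{k-1}^{-1}$, and the earlier terms add up to at most $2\tau_{k-1}^{-1}\leq2\psi$.

By \eqref{perimeter}, for every $k_0$ there is $k\leq k_0$ with $100\,\E f_{\tau_k}(\psi)\leq700(\Gamma+4)/k_0$. Take $k_0$ so large that this bound is at most $1/800$, and let $T=\{\tau_1,\dots,\tau_{k_0}\}$. Adding the three cases to $\PP(y\in\mathcal O)$ gives the assertion.
\end{proof}

\subsection{A large part of the tile with few peripheral blocks}
From now on, $T$ is the set given by Lemma~\ref{lem:wall} for $\Gamma=4/\theta$, and
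\begin{equation}\label{constants}
\tau_0=\min T,\qquad\sigma=\tau_0^2,\qquad\beta=\frac{\theta\tau_0}{100},\qquad R_0=\Big(\frac{500}{\theta\tau_0}\Big)^{1/2}.
\end{equation}
These are absolute constants. In particular, the body $K$ is now determined by $n$.

\begin{proposition}\label{prop:tile}
Fix $\e\in(0,10^{-3}]$ and $M\geq1$, and let $n$ be large. Let $H$ be the convex hull of at most $n^6$ points of $MB^n$, and let $P$ be a tile with $\frac13K\subseteq P\subseteq K+H$. Then there are $\tau\in T$, $s\in(0,1+3\e]$ and a compact set $S\subseteq W_s$, contained in a translate of $P$, such that
$$\vol S\geq e^{-\sqrt n}\vol P\qquad\text{and}\qquad b_{s,\tau}\leq\tau m/50\ \text{ on }S.$$
\end{proposition}
\begin{proof}
Let $k=\lceil\log^2n\rceil$, and let $Z$ be the set of averages of $k$ of the given points, repetitions being allowed. A point of $H$ is the mean of a distribution on the given points, and an average of $k$ independent samples has mean square distance at most $M^2/k$ from it. Thus $H\subseteq Z+Mk^{-1/2}B^n\subseteq Z+\frac\e2K$.

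By a \emph{label} we mean a pair $(z,s)$, where $z\in Z$ and $s\leq1+3\e$ is a positive integer multiple of $\e$. There are at most $\exp(\log^4n)$ labels. For $y-z=(g,a)$ put
$$e_{z,s}(y)=\max\{|g|-\rho_s,\ \|a\|_D-s\}.$$
This function is $\sigma^{-1}$-Lipschitz for the Euclidean norm, and it is non-positive exactly on $z+W_s$. Each $y\in P$ has a label with $e_{z,s}(y)\leq-\e$: choose $z$ with $\|y-z\|\leq1+\e/2$, and then $s$ with $\|a\|_D+\e\leq s<\|a\|_D+2\e$.

For $y\in\R^n$, let $\mu_y$ be the probability distribution on labels proportional to $\exp(-n^{1/4}e_{z,s}(y))$. Take $y$ uniform in $P$, draw $(z,s)$ from $\mu_y$, and take an independent uniform index $J$. Then
\begin{equation}\label{inwindow}
\PP(y-z\notin W_s)\leq\exp(\log^4n-\e n^{1/4})=o(1).
\end{equation}
Let $\pi_j$ be the projection onto the $j$th block. The total variation distance between $\mu_y$ and $\mu_{y-\pi_Jy}$ is at most $2n^{1/4}|\pi_Jy|/\sigma$, and $\E|\pi_Jy|\leq(M+2)/\sqrt m$. We may therefore draw a second label $(z',s')$, with conditional distribution $\mu_{y-\pi_Jy}$ given $(y,J)$, that coincides with $(z,s)$ with probability $1-o(1)$.

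The support function of $\{0\}\times\Pi$ at $\mathbf n$ equals $m^{-1/2}\sum_j|\pi_j\mathbf n|$, and $\{0\}\times\Pi\subseteq3P$. Since the support function of $P$, evaluated at $\mathbf n$, integrates over $\partial P$ to $n\vol P$, we have
$$\frac1{\sqrt m}\sum_{j=1}^m\int_{\partial P}|\pi_j\mathbf n|\leq3n\vol P.$$
As $3n/m\leq4/\theta$, Lemma~\ref{lem:wall} applies to the tile $\sqrt mP$, with $c=\sqrt m\,\pi_Jz'$ and $r=s'$. Returning to the first label, we obtain $\tau\in T$ such that
$$\PP\big(\sqrt m|\pi_J(y-z)|\geq s-2\tau\big)\leq\frac\tau{400}+51\,\PP\big(\sqrt m|\pi_J(y-z)|\geq s+\tau\big)+o(1).$$
A point of $sD$ is within Euclidean distance $2\sigma$ of $s\Pi$, so at most $4\sigma^2m/\tau^2\leq4\tau^2m$ of its blocks satisfy $\sqrt m|a_j|\geq s+\tau$. Using \eqref{inwindow} and $(1-\tau)s\geq s-2\tau$, we conclude that
$$\frac1m\,\E\,b_{s,\tau}(y-z)\leq\frac\tau{400}+204\tau^2+o(1)\leq\frac\tau{200}.$$
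By Markov's inequality and \eqref{inwindow}, with probability at least $1/2$ we have both $y-z\in W_s$ and $b_{s,\tau}(y-z)\leq\tau m/50$. Hence, for some fixed label, the points $y\in P$ with these two properties have volume at least $\frac12\exp(-\log^4n)\vol P$. It remains to translate this set by $-z$ and to pass to a compact subset of at least half its volume.
\end{proof}

\section{Gaussian estimates}\label{sec:gauss}
\subsection{From volume to Gaussian measure}
The set $\Lambda+S$ given by Proposition~\ref{prop:tile} has fairly large density, but it could avoid the region where a given centred Gaussian measure lives. We remedy this by symmetrising $S$ and by allowing finitely many scales.

\begin{proposition}\label{prop:centre}
For every $\alpha\in(0,1)$ there is a finite set $\mathcal R\subseteq[R_0,\infty)$ such that the following holds for large $n$. Let $P$ be a tile with lattice $\Lambda$, and let $S\subseteq3B^n$ be a compact set, contained in a translate of $P$, with $\vol S\geq e^{-\sqrt n}\vol P$. Then for some $R\in\mathcal R$
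$$\gamma_R\big(\Lambda+\tfrac12(S-S)\big)\geq\exp(-7\alpha^2n/R^2).$$
\end{proposition}
\begin{proof}
Choose $\eta,c\in(0,1)$ with $48\eta\log(9/\alpha)\leq\alpha^4$ and $c\log(9/\sqrt\eta)\leq\eta$. Put $R_i=R_0(62/c)^{i/2}$ for the integers $0\leq i\leq9/\eta$, and let $\mathcal R$ consist of the numbers $2R_i$. We first show that
\begin{equation}\label{trace}
\tr A_R\leq48\eta n/R^2\qquad\text{for some }R\in\mathcal R.
\end{equation}

Let $y$ be uniform in $S$, and let $u=u(y)$ be a measurable function with values in a finite set $U$. Every translate of $S$ lies in a fundamental domain, so \eqref{unfold} gives $\E\,p_R(y-u)\leq e^{\sqrt n}\#U$. Jensen's inequality and Lemma~\ref{lem:gauss}(ii) then give, for every $R>0$,
\begin{equation}\label{logp}
\log p_R(0)\leq\sqrt n+\log\#U+\frac n{2R^2}\,\E\langle A_R(y-u),y-u\rangle.
\end{equation}
With $U=\{0\}$ we get $\log p_R(0)\leq5n/R^2$ for each fixed $R$ and large $n$. By Lemma~\ref{lem:gauss}(i), it follows that $\tr A_{R_i}\leq60n/R_i^2$ for all $i$.

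Let $t_1\geq t_2\geq\dots$ be the eigenvalues of $\E\,y\otimes y$, followed by zeros; their sum is at most $9$. The intervals $(cn/R_i^2,\,62n/R_i^2]$ are disjoint, so we may fix $i$ such that the $t_l$ with $l$ in the $i$th interval add up to at most $\eta$. Let $k=\lfloor cn/R_i^2\rfloor$, and let $F$ be the span of the first $k$ eigenvectors. Write $y=y'+y''$ with $y'\in F$ and $y''\in F^\perp$. As $0\leq A_{R_i}\leq I$, the quantity $\E\langle A_{R_i}y'',y''\rangle$ is at most the sum of the $\lceil\tr A_{R_i}\rceil$ largest eigenvalues of $\E\,y''\otimes y''$. Consequently,
$$\E\langle A_{R_i}y'',y''\rangle\leq\sum_{k<l\leq62n/R_i^2}t_l\leq\eta.$$
Let $U$ be a $\sqrt\eta$-net of $F\cap3B^n$ with at most $(9/\sqrt\eta)^k$ elements, and let $u\in U$ be nearest to $y'$. Then $\E\langle A_{R_i}(y-u),y-u\rangle\leq4\eta$, and \eqref{logp} yields $\log p_{R_i}(0)\leq4\eta n/R_i^2$. Lemma~\ref{lem:gauss}(i) now gives \eqref{trace} with $R=2R_i$.\smallskip

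Fix this $R$, and let $\pi$ be the orthogonal projection onto the span of the eigenvectors of $A_R$ with eigenvalues greater than $\alpha^2$. Its rank is at most $48\eta n/(\alpha^2R^2)$, so $\pi(3B^n)$ is covered by at most $\exp(\alpha^2n/R^2)$ closed balls of radius $\alpha$. Hence some compact $S_1\subseteq S$ with $\vol S_1\geq\exp(-\alpha^2n/R^2)\vol S$ is mapped by $\pi$ into one such ball.

The set $S'=\frac12(S_1-S_1)$ lies in $P$, because $P$ is convex and symmetric, and $\vol S'\geq\vol S_1$ by the Brunn--Minkowski inequality. For $w\in S'$ we have $|w|\leq3$ and $|\pi w|\leq\alpha$, so $\langle A_Rw,w\rangle\leq10\alpha^2$. By \eqref{unfold} and Lemma~\ref{lem:gauss}(ii),
$$\gamma_R(\Lambda+S')=\frac1{\det\Lambda}\int_{S'}p_R\geq\exp\big(-\sqrt n-6\alpha^2n/R^2\big),$$
which suffices for large $n$.
\end{proof}

\subsection{Unused room forces high multiplicity}
We next show that, unless the windows overlap heavily, their points with few peripheral blocks cover very little. The constants $\beta$ and $R_0$ are those of \eqref{constants}.

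\begin{proposition}\label{prop:crowd}
Fix $\e\in(0,10^{-3}]$, $\chi\in(0,1)$, $\tau\in T$ and $R\geq R_0$, and let $n$ be large. Let $\Lambda$ be a separated lattice and let $0<s\leq1+3\e$. If $\gamma_R(N_s>e^{\beta n})\leq\exp(-\chi n/R^2)$, then the set
$$\Omega=\Lambda+\{w\in W_s\colon b_{s,\tau}(w)\leq\tau m/25\}$$
satisfies $\gamma_R(\Omega)\leq\exp\big(-\beta\chi n/(3R^2)\big)$.
\end{proposition}
\begin{proof}
Write $b=b_{s,\tau}$ and $p=p_R$, and put $\kappa=\chi/(2R^2)\in(0,1)$. Define
$$\omega(w)=2^{-b(w)}\mathbf 1_{W_s}(w),\qquad Z(x)=\sum_{\lambda\in\Lambda}\omega(x-\lambda),\qquad \mathcal I=\int Z^\kappa\,d\gamma_R.$$
Let $q_0=\omega Z^{\kappa-1}$ on $W_s$ and $q_0=0$ elsewhere. By \eqref{unfold}, the function $q=q_0\,p/(\mathcal I\det\Lambda)$ is the density of a probability measure $\nu$ on $W_s$. We estimate $\nu(b\geq\tau m/12)$ from both sides.\smallskip

\emph{The lower estimate.} Let $V_j\subseteq\R^n$ be the set of points whose $j$th block is peripheral, and let $v_j$ be a vector of length $\tau s/\sqrt m$ supported on that block. We claim that for all $w$
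\begin{equation}\label{step}
|\omega(w)-\omega(w+v_j)|\leq(\omega\mathbf 1_{V_j})(w)+(\omega\mathbf 1_{V_j})(w+v_j).
\end{equation}
This is clear if both points are in $V_j$. Otherwise both $j$th blocks have length at most $s/\sqrt m$, so by \eqref{flat} either both points belong to $W_s$ or neither does. The two weights are then equal if neither point is in $V_j$. If exactly one point is in $V_j$, its weight is half that of the other. This proves \eqref{step}.

For a non-negative $f\in\ell_1(\Lambda)$ let $\Phi(f)=\|f\|_1^{\kappa-1}f$, with $\Phi(0)=0$. If $f\neq0$ and $\|f'\|_1\leq\|f\|_1$, then
$$\|\Phi(f)-\Phi(f')\|_1\leq\|f\|_1^{\kappa-1}\|f-f'\|_1+\|f'\|_1^\kappa-\|f\|_1^{\kappa-1}\|f'\|_1\leq2\|f\|_1^{\kappa-1}\|f-f'\|_1,$$
and $\|f\|_1^{\kappa-1}f'\leq\Phi(f')$. Apply this to the sequences $(\omega(x-\lambda))_\lambda$ and $(\omega(x+v_j-\lambda))_\lambda$, in the appropriate order. Together with \eqref{step}, it gives
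$$\sum_\lambda|q_0(x-\lambda)-q_0(x+v_j-\lambda)|\leq2\sum_\lambda\big[(q_0\mathbf 1_{V_j})(x-\lambda)+(q_0\mathbf 1_{V_j})(x+v_j-\lambda)\big].$$
Multiply by the periodic function $\tilde p(x)=\min\{p(x),p(x+v_j)\}$ and integrate over a fundamental domain, to obtain
$$\int_{\R^n}\tilde p(w)\,|q_0(w)-q_0(w+v_j)|\,dw\leq4\nu(V_j)\,\mathcal I\det\Lambda.$$
We also have the pointwise inequality
$$(q_0p)(w)-(q_0p)(w+v_j)\leq q_0(w)\big(p(w)-\tilde p(w)\big)+\tilde p(w)\,|q_0(w)-q_0(w+v_j)|.$$
Thus the total variation distance between $\nu$ and its translate by $v_j$ satisfies
$$\int\big(q(w)-q(w+v_j)\big)_+\,dw\leq4\nu(V_j)+\delta_j,\qquad\text{where }\delta_j=\int\Big(1-\frac{p(w+v_j)}{p(w)}\Big)_+d\nu(w).$$
By Lemma~\ref{lem:gauss}(iii) and the choice of $R_0$, we have $\sum_j\delta_j\leq4n/R^2\leq\tau m/100$.

Let $L=\lceil2/\tau\rceil\leq2.1/\tau$. Translation by $Lv_j$ carries the complement of $V_j$ into $V_j$. The triangle inequality for the total variation distance therefore gives
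$$1-2\nu(V_j)\leq L\big(4\nu(V_j)+\delta_j\big).$$
Summing over $j$, we find that $\int b\,d\nu=\sum_j\nu(V_j)\geq\tau m/9$. As $b\leq m$, it follows that
\begin{equation}\label{lower}
\nu(b\geq\tau m/12)\geq\tau/36.
\end{equation}

\emph{The upper estimate.} Let $Z'(x)$ be the part of the sum $Z(x)$ that comes from the terms with $b(x-\lambda)\geq\tau m/12$. Wherever $Z>0$ we have $Z'Z^{\kappa-1}\leq(Z')^\kappa\leq2^{-\kappa\tau m/12}N_s^\kappa$, so
$$\mathcal I\cdot\nu(b\geq\tau m/12)\leq2^{-\kappa\tau m/12}\int N_s^\kappa\,d\gamma_R.$$
Since $\Lambda$ is separated and $W_s\subseteq(1+4\e)K$, a comparison of volumes shows that $N_s\leq4^n$. By the hypothesis and the choice of $\kappa$,
$$\int N_s^\kappa\,d\gamma_R\leq e^{\kappa\beta n}+4^{\kappa n}e^{-2\kappa n}\leq2e^{\kappa\beta n}.$$
On the other hand, $\mathcal I\geq2^{-\kappa\tau m/25}\gamma_R(\Omega)$. For large $n$ we have $(\frac1{12}-\frac1{25})\tau m\log2\geq2\beta n$. Combining these estimates with \eqref{lower}, we arrive at $\gamma_R(\Omega)\leq(72/\tau)e^{-\kappa\beta n}$, which implies the assertion for large $n$.
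\end{proof}

\subsection{High multiplicity forces a good covering}
Let $G$ be a standard Gaussian vector in $\R^d$. By Sudakov's minoration and Gaussian concentration, there is an absolute constant $h\in(0,10^{-2})$ such that the following holds for large $n$. Whenever $F\subseteq2B^d$ is a set of at least $e^{\beta n}$ points with mutual distances at least $0.3$,
\begin{equation}\label{sudakov}
\PP\Big(|G|\leq2\sqrt n\ \text{ and }\ \max_{g\in F}\langle G,g\rangle\geq4h\sqrt n\Big)\geq\frac12.
\end{equation}
Indeed, the maximum is a $2$-Lipschitz function of $G$ whose mean is at least an absolute multiple of $\sqrt{\beta n}$. We can now fix the constant of Theorem A by putting
\begin{equation}\label{epsilon}
\e=h^2/8,\qquad\chi=\e^2\sigma^2/4.
\end{equation}
Let $\tilde\gamma_R$ be the distribution of $x-(hG/\sqrt n,0)$, where $x$ has distribution $\gamma_R$ and is independent of $G$.

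\begin{lemma}\label{lem:noise}
Let $R\geq1$ and let $n$ be large. Let $\Lambda$ be a separated lattice with $\tilde\gamma_R(\Lambda+(1-2\e)K)<1/2$. Then for every $s\in(0,0.34]$
$$\gamma_R(N_s>e^{\beta n})\leq\exp(-\chi n/R^2).$$
\end{lemma}
\begin{proof}
Suppose that $N_s(x)>e^{\beta n}$. Any two distinct points $(g,a)$ and $(g',a')$ of $(x-\Lambda)\cap W_s$ satisfy $|g-g'|\geq1-\e-2s\geq0.3$. By \eqref{sudakov}, with probability at least $1/2$ one of these points satisfies
$$|g-hG/\sqrt n|^2\leq\rho_s^2-8h^2+4h^2.$$
As $\rho_s\leq2$, this gives $|g-hG/\sqrt n|\leq\rho_s-h^2$, and so
$$\|(g-hG/\sqrt n,a)\|\leq1+4\e-h^2=1-4\e.$$
Therefore $\gamma_R(N_s>e^{\beta n})\leq2\tilde\gamma_R(\Lambda+(1-4\e)K)$.

By \eqref{compare}, the Euclidean $\e\sigma$-neighbourhood of $\Lambda+(1-4\e)K$ lies in $\Lambda+(1-2\e)K$, so its $\tilde\gamma_R$-measure is less than $1/2$. The covariance of $\tilde\gamma_R$ is at most $(2R^2/n)I$. The Gaussian isoperimetric inequality thus yields
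$$\tilde\gamma_R\big(\Lambda+(1-4\e)K\big)\leq\tfrac12\exp\big(-\e^2\sigma^2n/(4R^2)\big),$$
as required.
\end{proof}

\section{Proof of Theorem A}
\begin{proof}[Proof of Theorem A]
We use the absolute constants fixed in \eqref{constants} and \eqref{epsilon}. Choose $\alpha\in(0,1)$ with $7\alpha^2<\beta\chi/3$, and let $\mathcal R$ be the finite set given by Proposition~\ref{prop:centre}. None of these objects depends on $n$, which we now take large.

For each $R\in\mathcal R$, the measure $\tilde\gamma_R$ gives mass $1-o(1)$ to $\{4\leq|x|\leq2R\}$. Let $X_R$ be the set provided by Lemma~\ref{lem:test} for this measure, and define
$$H=\conv\Big\{\pm2x\colon x\in\bigcup_{R\in\mathcal R}X_R\Big\},\qquad C=K+H.$$
Then $C$ is an origin-symmetric convex body, and $H$ is the convex hull of at most $n^6$ points of $MB^n$, where $M=4\max\mathcal R$.\smallskip

Assume that a tile $P$ with lattice $\Lambda$ satisfies $P\subseteq C\subseteq(2+\e)P$. Since $(1-\e)(2+\e)<2$, the body $(1-\e)C$ lies in the interior of $2P$, so it contains no non-zero lattice point. In particular, $\Lambda$ is separated. Also $\Lambda+nB^n=\R^n$, because $P\subseteq(M+2)B^n$.

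Suppose that some $x\in X_R$ belongs to $\lambda+(1-\e)K$ with $\lambda\in\Lambda$. Then
$$\lambda\in(1-\e)K+\tfrac12H\subseteq(1-\e)C,$$
so $\lambda=0$ and $|x|\leq2$, which is impossible. By the choice of $X_R$, we conclude that
\begin{equation}\label{sparse}
\tilde\gamma_R\big(\Lambda+(1-2\e)K\big)<1/2\qquad\text{for every }R\in\mathcal R.
\end{equation}

As $\frac13K\subseteq P\subseteq K+H$, Proposition~\ref{prop:tile} provides $\tau$, $s$ and $S\subseteq W_s$. We have $\vol W_s\geq\vol S\geq e^{-\sqrt n}\det\Lambda$, so $s\leq0.34$ by Lemma~\ref{lem:s}. In view of \eqref{sparse} and Lemma~\ref{lem:noise}, the hypothesis of Proposition~\ref{prop:crowd} holds for every $R\in\mathcal R$. Hence the set $\Omega$ defined there satisfies
\begin{equation}\label{small}
\gamma_R(\Omega)\leq\exp\big(-\beta\chi n/(3R^2)\big)\qquad\text{for every }R\in\mathcal R.
\end{equation}

Finally, let $w,w'\in S$. The point $\frac12(w-w')$ belongs to $W_s$, and one of its blocks can be peripheral only if the same block of $w$ or of $w'$ is. So it has at most $\tau m/25$ peripheral blocks, and $\Lambda+\frac12(S-S)\subseteq\Omega$. Proposition~\ref{prop:centre} now gives $\gamma_R(\Omega)\geq\exp(-7\alpha^2n/R^2)$ for some $R\in\mathcal R$. By the choice of $\alpha$, this contradicts \eqref{small}.
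\end{proof}

\section{Concluding remarks}
\subsection{The role of convexity}
Theorem A becomes false if the tile is not required to be convex. Indeed, by Butler's theorem, for large $n$ and any origin-symmetric convex body $C\subseteq\R^n$ there is a lattice $\Lambda$ such that $\Lambda+C=\R^n$ and the translates of $(2+\e)^{-1}C$ by $\Lambda$ are disjoint. Selecting in each coset of $\Lambda$ a point of least $C$-norm, we obtain a fundamental domain $F$ with $F\subseteq C\subseteq(2+\e)F$. Thus, for the bodies of Theorem A, insisting on a convex fundamental domain costs a fixed amount, even when the lattice may be chosen anew.

\subsection{Some open problems}
Let $t_n$ be the supremum, over all origin-symmetric convex bodies in $\R^n$, of the Banach--Mazur distance to the class of parallelohedra. We have proved that $\liminf t_n>2$. Our value of $\e$ is extremely small, mainly because of the choice of scales in Lemma~\ref{lem:wall}. Moreover, the passage to \eqref{sparse} needs the ratio to be close to $2$, so the method does not answer the following question.

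\begin{problem}
Is the sequence $(t_n)$ unbounded?
\end{problem}

Our bodies are random, and it would be desirable to have a classical example.

\begin{problem}
Does the cross-polytope fail \eqref{zong} in all sufficiently large dimensions?
\end{problem}

\begin{thebibliography}{99}
\bibitem{Blichfeldt} H.~F.~Blichfeldt, The minimum value of quadratic forms, and the closest packing of spheres, \emph{Math. Ann.} \textbf{101} (1929), 605--608.
\bibitem{Butler} G.~J.~Butler, Simultaneous packing and covering in Euclidean space, \emph{Proc. London Math. Soc.} (3) \textbf{25} (1972), 721--735.
\bibitem{GM} A.~I.~Garber and A.~N.~Magazinov, On Voronoi's conjecture for four- and five-dimensional parallelohedra, \emph{Russian Math. Surveys} \textbf{77} (2022), 174--176.
\bibitem{Gluskin} E.~D.~Gluskin, The diameter of the Minkowski compactum is roughly equal to $n$, \emph{Funct. Anal. Appl.} \textbf{15} (1981), 57--58.
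\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, Berlin, 1991.
\bibitem{McMullen} P.~McMullen, Convex bodies which tile space by translation, \emph{Mathematika} \textbf{27} (1980), 113--121.
\bibitem{MT} F.~McSherry and K.~Talwar, Mechanism design via differential privacy, in: \emph{Proc. 48th IEEE Symposium on Foundations of Computer Science}, 2007, 94--103.
\bibitem{NR} A.~Naor and O.~Regev, An integer parallelotope with small surface area, \emph{J. Funct. Anal.} \textbf{285} (2023), 110122.
\bibitem{NS} M.~Novaga and L.~Song, Asymptotic isoperimetry for parallelohedra, arXiv:2611.34898.
\bibitem{Pisier} G.~Pisier, Remarques sur un r\'esultat non publi\'e de B.~Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.~V, \'Ecole Polytechnique, Palaiseau.
\bibitem{RSD} O.~Regev and N.~Stephens-Davidowitz, An inequality for Gaussians on lattices, \emph{SIAM J. Discrete Math.} \textbf{31} (2017), 749--757.
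\bibitem{Rogers} C.~A.~Rogers, A note on coverings and packings, \emph{J. London Math. Soc.} \textbf{25} (1950), 327--331.
\bibitem{Venkov} B.~A.~Venkov, On a class of Euclidean polyhedra (in Russian), \emph{Vestnik Leningrad. Univ. Ser. Mat. Fiz. Him.} \textbf{9} (1954), 11--31.
\bibitem{XueZong} F.~Xue and C.~Zong, A note on lattice coverings, arXiv:1402.4965.
\bibitem{ZongHoles} C.~Zong, From deep holes to free planes, \emph{Bull. Amer. Math. Soc.} \textbf{39} (2002), 533--555.
\bibitem{ZongPlane} C.~Zong, Simultaneous packing and covering in the two-dimensional Euclidean plane II, arXiv:0706.1808.
\bibitem{ZongTiling} C.~Zong, Packing, covering and tiling in two-dimensional spaces, \emph{Expo. Math.} \textbf{32} (2014), 297--364.
\end{thebibliography}

\end{document}
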